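\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\def\Zp{\mathbf{Z}}
\def\jj{\mathbf{j}}
\def\D{\mathcal{D}}
\def\Av{\mathsf{E}}
\def\Heff{H_{\mathrm{eff}}}
\let\epsilon=\varepsilon
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

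\title{The critical modulus of continuity for strong diamagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and Persson Sundqvist asked whether a strictly positive magnetic field
on the whole plane can have a ground state energy that is not eventually
increasing in the field strength. We show that it can, and we find the exact
regularity at which this starts to happen. Let
$\omega_*(r)=(\log\log\frac1r/\log\frac1r)^{1/4}$. The energy is eventually
increasing for every positive confining field of at most exponential growth
whose modulus of continuity near its minimum set is $o(\omega_*)$. No symmetry
or non-degeneracy is needed. The conclusion fails for a field with modulus
$O(\omega_*)$ that is arbitrarily close to a constant. It also fails for smooth
fields if the confinement or the growth condition is removed. As an application
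we obtain Little--Parks oscillations, for arbitrarily large Ginzburg--Landau
parameters, in every smooth bounded simply connected sample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
Switching on a magnetic field never lowers the ground state energy of a
Schr\"odinger operator, but strengthening a field that is already present may do
so \cite{Er}. One speaks of \emph{strong diamagnetism} when the ground state
energy of $(-i\nabla+B\F)^2$ increases with $B$ for all large $B$. For a constant
field and Neumann conditions this holds in every smooth bounded planar domain
\cite{FH07}. In the disc it even holds for all $B>0$ \cite{LS}.

Fournais and Persson Sundqvist \cite{FS} showed that strong diamagnetism fails in
the disc for certain positive radial fields, and deduced that the transition to
the normal state of a superconductor can oscillate. On the whole plane they
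considered radial fields with a non-degenerate minimum on a circle. Strong
diamagnetism then fails if the minimum is zero and holds if it is positive
\cite[Theorem~1.14]{FS}. They asked whether a strictly positive field on the plane
can break it \cite[Remark~1.18]{FS}. Later counterexamples use thin domains with a
hole \cite{HK}, Robin conditions \cite{KS1}, or flux concentrated inside a bounded
sample \cite{KP,KS2}. To our knowledge the question has remained open, and the
known positive results for variable fields rely on eigenvalue expansions for
wells of a particular shape.

In this paper we answer the question and locate the border between the two
behaviors. The derivative of the energy contains the integral of the field
against the stream function of the ground state current. Minimality of the ground
state gives a weighted Jacobian inequality for this stream function. We prove
that over $n$ dyadic scales the inequality allows the $L^1$ norm to grow like
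$\sqrt{n/\log n}$, and no faster.

That some growth must occur is close to the non-existence theorems for the
prescribed Jacobian equation of Burago and Kleiner \cite{BK}, McMullen \cite{Mc}
and Tak\'a\v{c} \cite{Ta}. Our lower bound is a weighted, quantitative version of
the checkerboard construction of \cite{BK}. The upper bound uses coarse-grained
matrices, a tool from homogenization (see \cite{AK}). Logarithmic losses in upper
bounds for the motion of spectral edges under bounded magnetic perturbations
appear in \cite{Ne,CP}.

\subsection{Ginzburg--Landau theory}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. For a field
profile $\beta$ and parameters $\kappa,\sigma>0$, the Ginzburg--Landau functional
on $H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ is
\[
\mathcal G_{\kappa,\sigma}(\psi,\A)=\int_\Omega|(-i\nabla+\kappa\sigma\A)\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4+(\kappa\sigma)^2|\curl\A-\beta|^2\,dx .
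\]
We write $\mathcal N(\kappa)$ for the set of $\sigma>0$ for which there is a
minimizer with $\psi\not\equiv0$.

\subsection{Oscillations in the third critical field}
The following result extends \cite[Theorem~1.4]{FS} from the disc to arbitrary
shapes. The field in \cite{FS} is explicit and Lipschitz, while ours is less
regular at one point.

\begin{thm}\label{thm:GL}
For every smooth, bounded, simply connected $\Omega$ there is a continuous field
$1\le\beta\le2$, smooth except at one point, such that $\mathcal N(\kappa)$ is not
an interval for a sequence of $\kappa$ tending to $+\infty$.
\end{thm}

\subsection{Strong diamagnetism in the plane}
Let $\beta=\curl\F$ be a field on $\R^2$, and let $\lambda(B)$ be the bottom of the
spectrum of $(-i\nabla+B\F)^2$ in $L^2(\R^2)$. We write $D_r$ for the open disc of
radius $r$ about the origin. For small $r>0$ put
\[
\omega_*(r)=\Bigl(\frac{\log\log(1/r)}{\log(1/r)}\Bigr)^{1/4}.
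\]

\begin{assump}\label{ass}
The field is measurable, $\delta:=\essinf\beta>0$, and $\beta(x)\le Ce^{C|x|}$ for
some $C$. There are a compact set $\mathcal K$ and a bounded open set
$U\supset\mathcal K$ such that $\essinf_{\R^2\setminus\mathcal K}\beta>\delta$ and
\[
|\beta(x)-\beta(y)|\le\omega(|x-y|)\qquad(x,y\in U),
\]
where $\omega(r)\to0$ as $r\to0$.
\end{assump}

Our main result consists of the next two theorems.

\begin{thm}\label{thm:pos}
Suppose that Assumption~\ref{ass} holds with $\omega(r)=o(\omega_*(r))$ as
$r\to0$. Then the one-sided derivatives $\lambda'_\pm(B)$ exist for large $B$, and
\[
\lim_{B\to+\infty}\lambda'_\pm(B)=\delta .
\]
In particular $\lambda$ is strictly increasing on some half-line $[B_0,+\infty)$.
\end{thm}

This covers all fields in Assumption~\ref{ass} that are H\"older continuous near
their minimum set, whatever that set looks like. The modulus cannot be weakened.

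\begin{thm}\label{thm:neg}
Let $0<\epsilon\le1$ and $r_0>0$. There is a field $\beta$, smooth away from the
origin and satisfying Assumption~\ref{ass} with $\omega(r)=O(\omega_*(r))$, such that
\[
\beta(0)=1<\beta(x)\le1+\epsilon\quad(x\ne0),\qquad
\beta=1+\epsilon\ \text{ outside }D_{r_0},
\]
and such that for every $B_0$ there are $B''>B'>B_0$ with $\lambda(B')>\lambda(B'')$.
\end{thm}

Neither of the two conditions at infinity can be omitted, even for smooth fields.

\begin{thm}\label{thm:smooth}
\textup{(a)} For $0<\epsilon\le1$ there is a field $\beta\in C^\infty(\R^2)$ with
$1<\beta\le1+\epsilon$ for which $\lambda$ is not monotone on any half-line.

\textup{(b)} Let $\beta_0$ be smooth and positive with $\beta_0(x)\to+\infty$ as
$|x|\to\infty$, and let $R>0$. There is a smooth $\beta\ge\beta_0$, equal to
$\beta_0$ in $D_R$, for which $\lambda$ is not monotone on any interval.
\end{thm}

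\begin{remark}
In (b) one may take $\beta_0=1+|x|^2$, which gives a smooth field with a unique
non-degenerate minimum. We do not claim that exponential growth is the exact
limit in Theorem~\ref{thm:pos}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prel} collects basic formulas, and Section~\ref{sec:jac} treats
the Jacobian inequality. Theorem~\ref{thm:pos} is proved in Section~\ref{sec:pos}.
Theorems~\ref{thm:neg} and~\ref{thm:smooth}(a) are proved in Section~\ref{sec:neg},
using a periodic model operator studied in Appendix~\ref{sec:per}. We deduce
Theorem~\ref{thm:GL} in Section~\ref{sec:GL}. Section~\ref{sec:fast}, which only
depends on Section~\ref{sec:prel}, proves Theorem~\ref{thm:smooth}(b).

\section{Preliminaries}\label{sec:prel}

The letters $C,c$ denote positive constants that may change from line to line,
also when they occur in exponents. An unlabelled norm of a function is the $L^2$
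norm.

\subsection{Definition of the operator}
Let $\A$ and $b=\curl\A$ be locally bounded. The form
$q_\A[u]=\|(-i\nabla+\A)u\|^2$ is defined on the space $H^1_\A$ of $u\in L^2$ for
which it is finite, and $C_c^\infty$ is a core. We write $\lambda[b]$ for its ground
state energy, and $\lambda_V[b]$ for the Dirichlet energy in a disc $V$. Thus
$\lambda(B)=\lambda[B\beta]$.

Put $P_j=-i\partial_j+A_j$ and $\D=P_1-iP_2$. Since $[P_1,P_2]=-ib$, we have the
standard identities (see \cite{AHS})
\begin{equation}\label{eq:pauli}
q_\A[u]=\|\D u\|^2+\int b|u|^2,\qquad \|\D^*u\|^2=\|\D u\|^2+2\int b|u|^2
\end{equation}
for compactly supported $u\in H^1$, and for all $u\in H^1_\A$ if $b\ge0$.

We use two elementary facts about gauges. First, suppose that a field is supported
in finitely many disjoint closed discs or squares, with flux in $2\pi\Z$ through
each. Then its potential can be gauged away outside of them. Second, a field
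bounded by $1$ and supported in a disc of radius $r$ has a potential bounded by
$Cr$, and
\begin{equation}\label{eq:pert}
\bigl|\lambda[b+\curl a]^{1/2}-\lambda[b]^{1/2}\bigr|\le\|a\|_\infty .
\end{equation}

\subsection{Localization}
Let $\chi_i$ be finitely many real Lipschitz functions with $\sum\chi_i^2=1$, and let
$\A=\sum\chi_i^2\A_i$, where the $\A_i-\A$ are bounded. Then
\begin{equation}\label{eq:mix}
\sum_iq_{\A_i}[\chi_iu]=q_\A[u]+\int\sum_i\bigl(|\nabla\chi_i|^2+\chi_i^2|\A_i-\A|^2\bigr)|u|^2 .
\end{equation}
To see this, expand the squares. The cross terms cancel because
$\sum\chi_i\nabla\chi_i=0$ and $\sum\chi_i^2(\A_i-\A)=0$. For $\A_i=\A$ this is the IMS
formula. Together with \eqref{eq:pauli} it shows that, if $b=b'$ in $D_R$ and
$b\ge M$ outside $D_{R/2}$, then
\begin{equation}\label{eq:ims}
\min\bigl(\lambda_{D_R}[b'],M\bigr)-CR^{-2}\le\lambda[b]\le\lambda_{D_R}[b'] .
\end{equation}

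We also need Bogovskii's theorem \cite[Section~III.3]{Ga}. If $b\in C_c^\infty(D_2)$
has integral zero, there is $a\in C_c^\infty(D_2;\R^2)$ with $\curl a=b$ and
$\|a\|_{H^{j+1}}\le C_j\|b\|_{H^j}$ for all $j\ge0$.

\section{The analysis of a weighted Jacobian inequality}\label{sec:jac}

\subsection{Introduction}
For $p\in\C^2$ let $\Jac(p)=\im(\bar p_1p_2)$. For $u\colon\R^2\to\C$ the function
$\Jac(\nabla u)$ is the Jacobian determinant of $u$, and
\[
\curl\theta_u=2\Jac(\nabla u),\qquad\text{where }\theta_u=\im(\bar u\nabla u).
\]

\begin{defn}
A pair $(s,\rho)$ of real functions, with $s\in L^1_{\rm loc}(\R^2)$ and
$0\le\rho\in L^1(\R^2)$, is \emph{admissible} if
\[
\Bigl|\int s\Jac(\nabla u)\Bigr|\le\int\rho|\nabla u|^2
\]
for all compactly supported Lipschitz functions $u\colon\R^2\to\C$.
\end{defn}

Fix a radial $0\le\varphi\in C_c^\infty(D_1)$ of integral one, and put
$\varphi_k=4^k\varphi(2^k\cdot)$. All constants in this section are absolute.

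\begin{prop}\label{prop:upper}
If $(s,\rho)$ is admissible and $n\ge2$, then
\[
\|s*(\varphi_n-\varphi_0)\|_1\le C\sqrt{n/\log n}\,\|\rho\|_1 .
\]
\end{prop}

The next proposition shows that this order is attained, since its example
involves $\log K\approx n\log n$ scales.

\begin{prop}\label{prop:net}
Let $n$ be large, $N=2n^2$ and $K=N^{2n}$. There are an admissible pair $(s,\rho)$
of functions in $C_c^\infty$, a compact set $\Gamma\subset D_{3/2}$, and finitely many
disjoint closed squares $S_\nu\subset D_{3/2}$, such that:
\begin{enumerate}
\item $\rho$ and $\nabla s$ are supported in $\Gamma$, $1\le\int\rho\le C$ and
$\int s=0$, and the derivatives of $s$ and $\rho$ of order at most $10$ are bounded
by $K^C$;
\item each $S_\nu$ has side at least $1/(2K)$ and distance at least $1/(10K)$ from
$\Gamma$;
\item $s$ is a positive constant on each $S_\nu$, and
$\sum_\nu\int_{S_\nu}s\ge\sqrt n/16$.
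\end{enumerate}
\end{prop}

\subsection{Two lemmas}

\begin{lemma}\label{lem:one}
Let $(s,\rho)$ be admissible. For compactly supported Lipschitz vector fields $a$,
\begin{equation}\label{eq:lip}
\Bigl|\int s\curl a\Bigr|\le C\|\rho\|_1\|\nabla a\|_\infty .
\end{equation}
If $\Psi\in C_c^\infty(D_2)$ has integral zero, $\Psi_k=4^k\Psi(2^k\cdot)$, and $g$ is
bounded with compact support, then
\begin{equation}\label{eq:one}
\Bigl|\int s\,(g*\Psi_k)\Bigr|\le C_\Psi\|\rho\|_1\sup_{|x-y|\le2^{1-k}}|g(x)-g(y)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be real and compactly supported with $|\nabla v|\le1$. Choose a cut-off
$\zeta$, equal to $1$ near $\supp v$, with $|\nabla(\zeta x_1)|\le C$. The function
$u=\zeta x_1+iv$ has Jacobian $\partial_2v$, so $|\int s\,\partial_2v|\le C\|\rho\|_1$.
The same holds for $\partial_1v$, and \eqref{eq:lip} follows.

For \eqref{eq:one}, write $\Psi=\curl G$ with $G\in C_c^\infty(D_2)$. Apply
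\eqref{eq:lip} to $a=g*2^kG(2^k\cdot)$ and use $\int\nabla G=0$.
\end{proof}

The second lemma solves $\curl a=b$ with a cost that does not depend on the number
of scales in $b$, up to a divergence. We write $|\Sigma|=\sqrt{\Sigma^2}$.

\begin{lemma}\label{lem:local}
Let $\Sigma$ be a real symmetric $2\times2$ matrix of norm at most $1$, and let
$R\ge2$. Let $b\in C_c^\infty(D_2)$ satisfy $\int b=0$ and $|\nabla^jb|\le CR^j$ for
$0\le j\le4$. Then there are $a,v\in C_c^\infty(D_3;\R^2)$, with $C^2$ norms at most
$R^C$, such that $\curl a=b$ and
\[
\sum_{j=1}^2|\Sigma|\nabla a_j\cdot\nabla a_j\le C+\Div(\Sigma v)\quad\text{everywhere.}
\]
\end{lemma}

\begin{proof}
After a rotation, $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ with
$|\Sigma_1|\ge|\Sigma_2|$. Fix $\zeta\in C_c^\infty(-2,2)$ of integral one. For a smooth
$f$ of integral zero supported in $[-2,2]^2$, put $\bar f(x_2)=\int f\,dx_1$ and
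\[
\mathcal Sf=\Bigl(-\zeta(x_1)\int_{-\infty}^{x_2}\bar f(t)\,dt,\
\int_{-\infty}^{x_1}\bigl(f(t,x_2)-\zeta(t)\bar f(x_2)\bigr)dt\Bigr).
\]
This field is supported in $[-2,2]^2\subset D_3$ and has curl $f$. It satisfies
$\|\mathcal Sf\|_{C^j}\le C\|f\|_{C^j}$ for $j\le2$, and
$|\partial_1\mathcal Sf|\le C\|f\|_\infty$.

If $|\Sigma_2|\le R^{-2}$, take $a=\mathcal Sb$ and $v=0$. Otherwise take Bogovskii's
solution $a$, for which $\|\nabla a\|\le C$ and $\|a\|_{C^3}\le C\|a\|_{H^5}\le CR^4$.
The function $f=|\nabla a|^2-\|\nabla a\|^2\zeta(x_1)\zeta(x_2)$ has integral zero.
Hence $f=\Div Y$, where $Y$ is $\mathcal Sf$ turned through a right angle. Take
$v=\Sigma^{-1}Y$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{Step 1: Reduction.} Let $\|\rho\|_1=1$. The pair
$\tilde s=s*(\varphi_n-\varphi_0)$, $\tilde\rho=\rho*(\varphi_n+\varphi_0)$ is admissible.
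Write $\varphi_n-\varphi_0=\sum_{k=1}^n(\varphi_k-\varphi_{k-1})$ and apply
\eqref{eq:one} to each term. By duality,
\[
\|\tilde s\|_1\le Cn,\qquad\|\nabla\tilde s\|_1\le C2^n,\qquad
\|\tilde s*\varphi_0\|_1\le C\sum_k2^{-k}\le C .
\]
We may therefore assume that $n$ is large. From now on we drop the tildes.

Put $L=\lceil c_0\log_2n\rceil$, $R=2^L$ and $m=\lceil n/L\rceil$. The constant
$c_0>0$ is chosen so small that all the powers $R^C$ below are at most $\sqrt m$. Let
$M$ be the least multiple of $L$ with $2^M\ge n^4$. Then $M/L\le C$.

Let $g$ have compact support and $|g|\le1$, and put $g_i=g*\varphi_{iL}$. The bounds
above give $\int sg=\int s(g_m-g_0)+O(1)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\Bigl|\int s(g_m-g_0)\Bigr|\le C\sqrt m .
\end{equation}

\emph{Step 2: Coarse-graining.} For $k\in\Z$, the lines on which $x_1$, $x_2$ or
$x_1+x_2$ belongs to $2^{-k}\Z$ cut the plane into triangles of \emph{level} $k$.
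These triangulations are nested. We translate all of them by one vector, chosen as
follows. Let $\mathcal L_i$ be the $10\cdot2^{-iL}$-neighborhood of the edges of level
$iL-M$. For a translation uniformly distributed in $[0,2^M]^2$, a given point lies in
$\mathcal L_i$ with probability at most $C2^{-M}$. So we can arrange that
\begin{equation}\label{eq:layer}
\sum_{i=0}^{m-1}\int_{\mathcal L_i}(|s|+\rho)\le Cn^22^{-M}\le C .
\end{equation}
We write $\Av_k$ for averaging over the triangles of level $k$.

For a triangle $T$ put $\mathcal E_T(u)=\int_T\rho|\nabla u|^2+s\Jac(\nabla u)$, and define
\[
h_T(p)=\inf_v\mathcal E_T(p\cdot x+v),\qquad
\Delta_T(p)=\mathcal E_T(p\cdot x)-h_T(p)\qquad(p\in\C^2).
\]
The infimum is over Lipschitz $v$ vanishing on $\partial T$. Let $T^*$ be the
$\operatorname{diam}(T)$-neighborhood of $T$. Let $u$ be supported in $T^*$, with
$\nabla u=p$ on $T$ and $|\nabla u|\le C|p|$. Admissibility, applied to $u+v$ and to
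$u$, gives
\begin{equation}\label{eq:Delta}
0\le\Delta_T(p)\le C|p|^2\int_{T^*}\rho .
\end{equation}
Being the finite infimum of a Hermitian form over a linear space, $h_T$ is a
Hermitian form in $p$. So is $\Delta_T$.

Let $h_k$ and $\Delta_k$ be the functions equal to $h_T/|T|$ and $\Delta_T/|T|$ on each
$T$ of level $k$. Write
\[
h_k(p)=\bar p\cdot\sigma_kp+\hat s_k\Jac(p),\qquad
\mu_k=\Av_k\rho+\tr\Delta_k,\qquad d_k=\int\tr\Delta_k ,
\]
with $\sigma_k$ real symmetric and $\hat s_k$ real. The operator norm of $\sigma_k$ is
at most $\mu_k$, and $|\hat s_k-\Av_ks|\le\tr\Delta_k$. By \eqref{eq:Delta},
\[
d_k\le C,\qquad\|\mu_k\|_1\le C,\qquad\|\hat s_k\|_1\le Cn .
\]

Let $k<l$. Let $u$ be continuous, affine on the triangles of level $l$, and zero on the
edges of level $k$. Gluing competitors on the small triangles shows that
\begin{equation}\label{eq:sub}
h_T(p)\le\int_Th_l(p+\nabla u)\qquad\text{for $T$ of level $k$.}
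\end{equation}
With $u=0$ we get $\Av_kh_l-h_k=\Delta_k-\Av_k\Delta_l\ge0$. Hence $d_k\ge d_l$ and
\begin{equation}\label{eq:mart}
\|\Av_k\hat s_l-\hat s_k\|_1+\|\Av_k\sigma_l-\sigma_k\|_1+\|\Av_k\mu_l-\mu_k\|_1\le C(d_k-d_l).
\end{equation}

\emph{Step 3: Splitting into blocks.} Put $k_i=iL-M$ and $l_i=iL+M$. Then
$|g_i-\Av_{l_i}g_i|\le C2^{-M}$. It follows that $\int sg_i=\int\hat s_{l_i}g_i+O(1)$ and,
by \eqref{eq:mart}, that
\[
\Bigl|\int(\hat s_{l_{i+1}}-\hat s_{l_i})g_i\Bigr|\le C(d_{l_i}-d_{l_{i+1}})+Cn^{-3}.
\]
Summation by parts gives
\begin{equation}\label{eq:blocks}
\int s(g_m-g_0)=\sum_{i=0}^{m-1}\int\hat s_{l_{i+1}}(g_{i+1}-g_i)+O(1).
\end{equation}

For the $i$th block we abbreviate $k=k_i$ and $l=l_{i+1}$, and put
\[
\epsilon_i=d_k-d_l,\qquad\Sigma=\frac{\Av_k\sigma_l}{\Av_k\mu_l},\qquad
\epsilon_i'=\|\sigma_l-\mu_l\Sigma\|_1 ,
\]
with $0/0=0$. We claim that
\begin{equation}\label{eq:sums}
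\sum_i\epsilon_i\le C,\qquad\sum_i\epsilon_i'\le C\sqrt m .
\end{equation}
The first sum telescopes, because $l-k$ is a bounded multiple of $L$.

For the second sum put $\Phi_j=\int|\sigma_j|_{\rm HS}^2/\mu_j$, so that $0\le\Phi_j\le C$.
The function $|\sigma|^2_{\rm HS}/\mu$ is Lipschitz on the convex cone
$\|\sigma\|_{\rm op}\le\mu$. By the Cauchy--Schwarz inequality and \eqref{eq:mart},
\[
c\,\epsilon_i'^{\,2}\le\int\mu_l\Bigl|\frac{\sigma_l}{\mu_l}-\Sigma\Bigr|_{\rm HS}^2
=\Phi_l-\int\frac{|\Av_k\sigma_l|_{\rm HS}^2}{\Av_k\mu_l}\le\Phi_l-\Phi_k+C\epsilon_i .
\]
This telescopes too, so $\sum\epsilon_i'^{\,2}\le C$, and \eqref{eq:sums} follows.

\emph{Step 4: One block.} Write $g_{i+1}-g_i=\sum_Qb_Q$, where $Q$ runs over the dyadic
squares of side $2^{-iL}$ and
\[
b_Q=(g1_Q)*(\varphi_{(i+1)L}-\varphi_{iL}).
\]
Let $Q^*$ be the concentric disc of radius $3\cdot2^{-iL}$. Call $Q$ \emph{good} if $Q^*$
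meets no edge of level $k$. By \eqref{eq:Delta}, the other squares contribute at most
$C\int_{\mathcal L_i}(|s|+\rho)$ to \eqref{eq:blocks}. By \eqref{eq:layer} this is $O(1)$
in total.

If $Q$ is good, then $\Sigma$ is constant on $Q^*$. Lemma~\ref{lem:local}, rescaled,
gives $a_Q,v_Q\in C_c^\infty(Q^*)$ with $\curl a_Q=b_Q$. Let $a$ and $v$ be their sums over
the good squares. Their gradients are bounded by $R^C$ and their second derivatives by
$2^{iL}R^C$. The discs $Q^*$ have bounded overlap and $|\Sigma|\ge0$, so
\begin{equation}\label{eq:cost}
\sum_j\Sigma\nabla a_j\cdot\nabla a_j\le\sum_j|\Sigma|\nabla a_j\cdot\nabla a_j
\le C+C\sum_j\Sigma e_j\cdot\nabla v_j .
\end{equation}

Let $f$ be a component of $a$ or of $v$. Let $\tilde f$ be its piecewise affine
interpolant on level $l$. Then $\tilde f$ vanishes on the edges of level $k$, and
$|\nabla(f-\tilde f)|\le R^C2^{-M}\le n^{-3}$. Put $\tau=m^{-1/2}$. For a real vector $\xi$,
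\begin{gather*}
h_l(e_j+\xi)-h_l(e_j)=2\sigma_le_j\cdot\xi+\sigma_l\xi\cdot\xi,\\
h_l(e_j+\mathrm i\xi)-h_l(e_j)=\hat s_l\det(e_j,\xi)+\sigma_l\xi\cdot\xi,
\end{gather*}
where $\mathrm i=\sqrt{-1}$. We apply \eqref{eq:sub} with $p=e_j$ and with
$u=\pm\tau\tilde f$, $u=\pm\mathrm i\tau\tilde f$, and sum over $T$. For $j=1,2$ this gives
\begin{equation}\label{eq:var}
\max\Bigl(\Bigl|\int\hat s_l\,\partial_jf\Bigr|,\ 2\Bigl|\int\sigma_le_j\cdot\nabla f\Bigr|\Bigr)
\le\tau\int\sigma_l\nabla f\cdot\nabla f+\frac{\epsilon_i}{\tau}+\frac C{n^2}.
\end{equation}

Multiply \eqref{eq:cost} by $\mu_l$, integrate, and replace $\mu_l\Sigma$ by $\sigma_l$.
Using \eqref{eq:var} for $f=v_j$ we obtain
\[
X_i:=\sum_j\int\sigma_l\nabla a_j\cdot\nabla a_j\le C+R^C(\tau+\epsilon_i')+C\epsilon_i/\tau .
\]
By \eqref{eq:sums}, $\sum X_i\le Cm+R^C\sqrt m\le Cm$. Finally \eqref{eq:var} for $f=a_j$
gives
\[
\sum_i\Bigl|\int\hat s_l\curl a\Bigr|\le\tau\sum_iX_i+\frac2\tau\sum_i\epsilon_i+C\le C\sqrt m .
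\]
In view of \eqref{eq:blocks} this proves \eqref{eq:goal}.
\end{proof}

\subsection{A network on which the bound is attained}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
\emph{Step 1: One generation.} Let $I$ be a horizontal segment of length $L$. On top of
$I$ place a row of $N$ squares $Q_1,\dots,Q_N$ of side $r=L/N$. Cut each of them into
$N^2$ square \emph{cells} of side $d=L/N^2$. The \emph{children} of $I$ are the horizontal
sides of the cells. They form $N+1$ rows of $N^2$ segments.

Give a child $I'$ the weight $\pi(I')=1/(4N^2)$ if it is in the top or bottom row, and
$\pi(I')=1/(2(N-1)N^2)$ otherwise. These weights add up to one.

For smooth $u$ let $p_I$ be the mean of $\partial_1u$ on $I$. With $\partial_t$ the
tangential derivative, put
\begin{gather*}
G_I=\frac1{4L}\sum_i\int_{\partial Q_i}|\partial_tu|^2,\qquad
V_I=\sum_{I'}\pi(I')|p_{I'}-p_I|^2,\\
T_I=\frac1{Nr^2}\sum_i(-1)^i\int_{Q_i}\Jac(\nabla u).
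\end{gather*}

We have $|p_I|^2\le4G_I$. The mean of $p_{I'}$ over one row differs from $p_I$ by $L^{-1}$
times two integrals of $\partial_2u$ along the ends of the row of squares. This difference
is at most $C(G_I/N)^{1/2}$. Therefore
\begin{equation}\label{eq:variance}
|p_I|^2+V_I\le\sum_{I'}\pi(I')|p_{I'}|^2+CG_I/\sqrt N .
\end{equation}

Next put $u^+=u(\cdot+re_1)$ and $z=u^+-u-rp_I$. By Stokes' formula, for odd $i$,
\begin{equation}\label{eq:stokes}
2\int_{Q_{i+1}}\Jac(\nabla u)-2\int_{Q_i}\Jac(\nabla u)
=\oint_{\partial Q_i}\im\bigl(\bar z\,\partial_t(u+u^+)\bigr).
\end{equation}
At a cell vertex $x\in\partial Q_i$, the number $z(x)/r$ is the average of $p_{I'}-p_I$
over the $N$ children to the right of $x$. As $x$ and the odd index $i$ vary, a child is
used at most $N+1$ times if it lies in the top or bottom row, and at most twice otherwise.
In both cases it is used at most $CN^3\pi(I')$ times. There are $2N^2$ such vertices, so
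the mean of $|z|^2$ over them is at most $Cr^2V_I$.

Neighboring vertices are at distance $d$. Hence the mean of $|z|^2$ over the curves
$\partial Q_i$ with $i$ odd is at most $Cr^2V_I+Cd^2G_I$. So \eqref{eq:stokes} gives
$|T_I|\le C(V_I+G_I/N^2)^{1/2}G_I^{1/2}$. With \eqref{eq:variance} and $N\ge n^2$ we get
\begin{equation}\label{eq:gen}
|p_I|^2+n^{-1/2}|T_I|\le\sum_{I'}\pi(I')|p_{I'}|^2+CG_I/n .
\end{equation}

\emph{Step 2: Iteration.} Start from $I=[0,1]\times\{0\}$ in generation $0$, with mass
$m_I=1$. Give each child the mass $m_{I'}=m_I\pi(I')$, and stop at generation $n$. Each
generation has total mass one, and the last segments have length $1/K$. Define
\[
s^0=\sum_{\operatorname{gen}I<n}\alpha_I\sum_i(-1)^i1_{Q_i},\qquad
\alpha_I=n^{-1/2}m_IN/|I|^2 .
\]
Multiplying \eqref{eq:gen} by $m_I$ and summing, we find
\[
\Bigl|\int s^0\Jac(\nabla u)\Bigr|\le\sum_{\operatorname{gen}I=n}\frac{m_I}{|I|}\int_I|\partial_1u|^2
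+\frac Cn\sum_{\operatorname{gen}I<n}m_IG_I .
\]
The right side is at most $\int|\nabla u|^2d\rho^0$ for a measure $\rho^0$ of mass between
$1$ and $C$. This measure is carried by the union $\Gamma^0$ of the sides of all the squares
and the segments of generation $n$.

Let $s$ and $\rho$ be the mollifications of $s^0$ and $\rho^0$ at scale $1/(100K)$. Let
$\Gamma$ be the closed $1/(100K)$-neighborhood of $\Gamma^0$. Averaging the last inequality
over translates of $u$ shows that $(s,\rho)$ is admissible, and (1) is clear.

\emph{Step 3: The squares $S_\nu$.} The \emph{box} of $I$ is the rectangle with base $I$ and
height $2|I|/N$. By induction it contains the squares of $I$ and the boxes of all its
descendants. The boxes of the children have disjoint interiors. Each is either a strip of
height $2d/N$ at the bottom of a cell, or lies above the top row.

For each $I$ of generation less than $n$, and each cell of an even-numbered $Q_i$, take the
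closed square of side $d/2$ concentric with the cell. These are the $S_\nu$. They are
disjoint, and their open $d/8$-neighborhoods miss $\Gamma^0$. Since $d\ge1/K$, this gives (2).

On such a neighborhood only $I$ and its ancestors contribute to $s^0$. Since
$\alpha_{I'}/\alpha_I=\pi(I')N^4\ge N/2$, the function $s^0$ is there a constant not less than
$\alpha_I/2$. The squares $S_\nu$ belonging to $I$ have total area $Nr^2/8$. They contribute
at least $n^{-1/2}m_I/16$ to the sum in (3). Adding the $n$ generations gives (3).
\end{proof}

\section{The case of a modulus $o(\omega_*)$}\label{sec:pos}

\subsection{Introduction}
In this section we prove Theorem~\ref{thm:pos}. Constants may depend on $\beta$, and $B$ is
large. By scaling we take $\delta=1$. We may replace $\omega$ by a concave increasing
majorant with $\omega(r)\ge\sqrt r$, which is still $o(\omega_*)$. Put $W=\beta-1\ge0$ and
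$\ell=B^{-1/2}$. Concavity gives $\omega(r)\le(1+r/\ell)\omega(\ell)$.

Fix a disc $D_R\supset\overline U$. Let $\F$ be the sum of the Biot--Savart potential of
$\beta1_{D_R}$ and the Poincar\'e gauge potential of $\beta1_{\R^2\setminus D_R}$. The second
term vanishes in $D_R$. So $\F$ is H\"older continuous of exponent $1/2$ in $D_R$, and
$|\F(x)|\le Ce^{C|x|}$. We use \eqref{eq:pauli} with $\A=B\F$, and write $\lambda=\lambda(B)$.

\subsection{Localization estimates}
There is a point $x_0\in\mathcal K$ with $W(x_0)=0$. In the Poincar\'e gauge centered at $x_0$,
the potential differs near $x_0$ from that of the unit field by at most
$|x-x_0|\,\omega(|x-x_0|)$. A cut-off of $e^{-B|x-x_0|^2/4}$, inserted in \eqref{eq:pauli},
then gives
\[
B\le\lambda\le B+CB\omega(\ell).
\]
Outside $\mathcal K$ we have $B\beta-\lambda\ge cB$. By Persson's theorem $\lambda$ is an
eigenvalue. The usual Agmon argument, based on $q_{B\F}[u]\ge B\int\beta|u|^2$, shows that a
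normalized ground state $\psi$ satisfies
\begin{equation}\label{eq:agmon}
\bigl\|e^{c\dist(x,\mathcal K)/\ell}\psi\bigr\|\le C .
\end{equation}
Put $\chi=\D\psi$. Then
\begin{equation}\label{eq:chi}
\D^*\chi=(\lambda-B\beta)\psi,\qquad\|\chi\|^2+B\int W|\psi|^2=\lambda-B\le CB\omega(\ell).
\end{equation}

We introduce the weight
\[
w(x)=\omega(\ell)+\esssup_yW(y)e^{-|x-y|/\ell}.
\]
It satisfies $W\le w\le Ce^{C|x|}$ and $|\nabla w|\le w/\ell$. On a fixed compact neighborhood
of $\mathcal K$ in $U$ we have $w\le W+C\omega(\ell)$. By \eqref{eq:agmon} and \eqref{eq:chi},
\begin{equation}\label{eq:w}
\int w|\psi|^2\le C\omega(\ell),\qquad|\lambda-B\beta|\le CBw .
\end{equation}

The next lemma is an instance of H\"ormander's $L^2$ method \cite{Ho}.

\begin{lemma}\label{lem:horm}
\textup{(i)} If $v$ and $\D^*v$ are in $L^2$, then $\|w^{-1/2}v\|\le2\ell\|w^{-1/2}\D^*v\|$.

\textup{(ii)} If $w^{1/2}f\in L^2$, there is $\xi\in H^1_{B\F}$ with $\D\xi=f$ and
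$\|w^{1/2}\xi\|\le2\ell\|w^{1/2}f\|$.
\end{lemma}

\begin{proof}
By ellipticity and truncation it is enough to prove (i) for compactly supported $v\in H^1$.
Then \eqref{eq:pauli} gives
\[
\sqrt2\,\ell^{-1}\|w^{-1/2}v\|\le\|\D^*(w^{-1/2}v)\|
\le\|w^{-1/2}\D^*v\|+(2\ell)^{-1}\|w^{-1/2}v\| ,
\]
and (i) follows. By duality, (i) yields a distributional solution $\xi$ with the bound in (ii).
It lies in $H^1_{\rm loc}$ by ellipticity. Since $\int\beta|\xi|^2<\infty$, truncation and
\eqref{eq:pauli} show that $\xi\in H^1_{B\F}$.
\end{proof}

\subsection{The stream function of the ground state}
Define a real vector field $\jj$ by
\[
\jj\cdot a=2\re\bigl(\bar\chi\,(a_1-ia_2)\psi\bigr)\qquad(a\in\R^2).
\]
Thus $|\jj|=2|\chi||\psi|$. Testing the eigenvalue equation with $ig\psi$, for real
$g\in C_c^\infty$, gives $\Div\jj=0$. So there is $s\in W^{1,1}_{\rm loc}$ with
$\jj=(\partial_2s,-\partial_1s)$. For compactly supported $a$ with bounded curl we have
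$\int\jj\cdot a=\int s\curl a$.

\begin{lemma}\label{lem:adm}
There is $\rho$ with $\|\rho\|_1\le C\omega(\ell)$ such that $(s,\rho)$ is admissible.
\end{lemma}

\begin{proof}
Let $u$ be Lipschitz with compact support, and write $du=-i(\partial_1-i\partial_2)u$. Then
$\D(u\psi)=u\chi+(du)\psi$. Let $\xi$ be the solution of $\D\xi=-(du)\psi$ from
Lemma~\ref{lem:horm}, and put $Y=B\beta-\lambda$. Minimality of $\lambda$, applied to
$u\psi+\xi$, gives
\[
0\le\|u\chi\|^2+\int Y|u\psi+\xi|^2 .
\]
Next test the eigenvalue equation with $v=|u|^2\psi+2\bar u\xi$. Since
$\D v=|u|^2\chi+(u\,d\bar u-\bar u\,du)\psi+2(d\bar u)\xi$, this gives
\[
\|u\chi\|^2+\int Y\bigl(|u\psi|^2+2\re(\overline{u\psi}\,\xi)\bigr)
=\int\jj\cdot\theta_u-2\re\int\bar\chi\,(d\bar u)\xi .
\]
We combine the two relations. Using $Y\le Bw$ and the bound on $\xi$, we get
\begin{align*}
-\int\jj\cdot\theta_u&\le\int Y|\xi|^2+2\int|\chi||d\bar u||\xi|
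\le2B\int w|\xi|^2+\ell^2\int w^{-1}|\chi|^2|d\bar u|^2\\
&\le\int\rho|\nabla u|^2,\qquad\text{where }\rho=C\bigl(w|\psi|^2+\ell^2w^{-1}|\chi|^2\bigr).
\end{align*}
Replacing $u$ by $\bar u$ changes the sign of $\theta_u$. As
$\int\jj\cdot\theta_u=2\int s\Jac(\nabla u)$, the pair is admissible. Finally,
Lemma~\ref{lem:horm}(i), \eqref{eq:chi} and \eqref{eq:w} give
$\ell\|w^{-1/2}\chi\|\le C\|w^{1/2}\psi\|$. Hence $\|\rho\|_1\le C\omega(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Using $\psi$ as a trial state in \eqref{eq:pauli}, we get for $B+t>0$
\[
\lambda(B+t)\le\lambda(B)+t\,\Upsilon(B)+t^2\|\F\psi\|^2,\qquad
\Upsilon(B)=\int\beta|\psi|^2+\int\jj\cdot\F .
\]
By \eqref{eq:agmon}, $\|\F\psi\|^2\le C$. Hence $\lambda(B)-CB^2$ is concave for large $B$, and
$\lambda'=\Upsilon$ wherever $\lambda$ is differentiable. The one-sided derivatives exist and
are limits of values of $\lambda'$. Also $\int\beta|\psi|^2\to1$ by \eqref{eq:chi}. It remains
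to prove that $\int\jj\cdot\F\to0$.

Let $\zeta\in C_c^\infty(U)$ equal $1$ near $\mathcal K$. The function $b=\curl(\zeta\F)$ has
compact support and modulus of continuity $C\omega$. Let $n$ be a power of two with
$4\log_2B\le n<8\log_2B$. We have $\|\jj\|_1\le CB^{1/2}$ and
$|\zeta\F-(\zeta\F)*\varphi_n|\le CB^{-2}$. With \eqref{eq:agmon} this gives
\[
\int\jj\cdot\F=\int s\,(b*\varphi_2)+\sum_{\nu=2,4,8,\dots,n/2}\int s\,\bigl(b*(\varphi_{2\nu}-\varphi_\nu)\bigr)+o(1).
\]
The first term is $O(\|\rho\|_1)$ by \eqref{eq:lip}. In the $\nu$th term write
$b=(b-b*\varphi_{\nu/2})+b*\varphi_{\nu/2}$. By Proposition~\ref{prop:upper} the first part
contributes at most $C\|\rho\|_1\sqrt{\nu/\log\nu}\,\omega(2^{-\nu/2})$. By \eqref{eq:one} the
second contributes at most $C\|\rho\|_1\sum_{k>\nu}2^{\nu/2-k}$.

Now $\omega(2^{-\nu/2})=o((\log\nu/\nu)^{1/4})$ as $\nu\to\infty$, and $\nu$ runs through a
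geometric progression. Therefore
\[
\Bigl|\int\jj\cdot\F\Bigr|\le\|\rho\|_1\cdot o\bigl((n/\log n)^{1/4}\bigr)+o(1).
\]
By Lemma~\ref{lem:adm}, $\|\rho\|_1\le C\omega(B^{-1/2})=o((\log n/n)^{1/4})$. This finishes the
proof.
\end{proof}

\section{The case of the critical modulus}\label{sec:neg}

\subsection{Introduction}
We first construct an almost constant field whose energy drops at one field strength. Then we
glue together a sequence of such fields.

\begin{prop}\label{prop:block}
There is $C_1>0$ such that the following holds for all large $n$, with $\eta=C_1n^{-1/4}$.
There are numbers $B$ and $E$ with
\[
n\le B\le e^{Cn\log n},\qquad1-C\eta\le E<1,
\]
and a smooth field $\beta^{(n)}$, equal to $1$ outside $D_2$, such that
$|\beta^{(n)}-1|\le3\eta$, $|\nabla\beta^{(n)}|\le CB^{1/2}$, and
\[
\lambda[B\beta^{(n)}]\ge EB-1,\qquad\lambda_{D_2}[(B+1)\beta^{(n)}]\le EB-2 .
\]
\end{prop}

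The idea is to use a weak periodic modulation of the unit field. It gives the lowest Landau
level a non-zero stiffness of order $\eta$, and we use this to imitate the network of
Proposition~\ref{prop:net}. We take $\A_0$, $\Zp$, $E$, $T$, $g$, $e$, $H_h$ and $\Heff$ from
Appendix~\ref{sec:per}.

\subsection{A field with one drop of the energy}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
\emph{Step 1: The effective operator.} Let $s,\rho,\Gamma,S_\nu,K$ be as in
Proposition~\ref{prop:net}, and put $\jj=(\partial_2s,-\partial_1s)$. Let $t=c\eta$ be a lower
bound for the matrix $T$. Define $f$, $a$ and $v$ by
\[
f=(\rho+K^{-2})^{1/2},\qquad a=-\frac{t\,T^{-1}\jj}{4f^2},\qquad
g\curl a+ev=\frac{\Div(T\nabla f)}f-a\cdot Ta .
\]
Then $a$ and $v$ are smooth and supported in $\Gamma$. Integration by parts gives, for
$u\in C_c^\infty$,
\begin{equation}\label{eq:gst}
\langle fu,\Heff fu\rangle=\int f^2\,\nabla\bar u\cdot T\nabla u-\frac t2\int\jj\cdot\theta_u .
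\end{equation}
The last term is $-t\int s\Jac(\nabla u)$. So $\Heff\ge0$ by admissibility.

\emph{Step 2: The field.} Choose smooth functions $\zeta$ and $0\le\vartheta\le\pi/2$, with $j$th
derivatives $O(K^j)$, as follows. The function $\zeta$ equals $1$ on $\Gamma$ and vanishes at
distance more than $1/(50K)$ from $\Gamma$. The function $\vartheta$ vanishes within distance
$2/(50K)$ of $\Gamma$ and equals $\pi/2$ beyond distance $4/(50K)$.

In each $S_\nu$ take a rescaled copy of a fixed bump function with values in $[0,1]$, supported
in the interior and equal to $1$ on the concentric square of half the side. Multiply it by a
factor in $[\frac12,1]$, and let $b$ be the sum of these functions. Then
\begin{equation}\label{eq:sb}
\int sb\ge\sqrt n/128 .
\end{equation}
Let $\F_b$ be the Biot--Savart potential of $b$. It satisfies $|\F_b|\le C$.

Whatever the factors, all derivatives of these functions that are needed below are bounded by
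$K^C$. Let $h$ be a fixed negative power of $K$, so small that Proposition~\ref{prop:eff}
applies and all errors $hK^C$ below are negligible. Then choose the factors so that
$\eta h^{-2}\int_{S_\nu}b\in2\pi\Z$ for every $\nu$.

In the following formulas $a,v,\vartheta,b,\F_b$ are evaluated at $hx$, and $\A_0,\Zp$ at $x$.
Put
\[
\A_2=\A_0+ha+\eta h^{-1}\F_b,\qquad\A_1=\A_2+(\eta+h^2v)\Zp,
\]
and $\A=\cos^2\vartheta\,\A_1+\sin^2\vartheta\,\A_2$. Then
\[
\curl\A=1+\eta\cos^2\vartheta\curl\Zp+\eta b+O(hK^C),
\]
where the error estimate also holds for the gradient. We set $B=h^{-2}$ and
$\beta^{(n)}(X)=(\curl\A)(X/h)$. Since $|\curl\Zp|\le2$ and $b\cos\vartheta=0$, this field has
the stated bounds, and it equals $1$ outside $D_2$. By scaling, it remains to show that
\begin{equation}\label{eq:two}
\lambda[\curl\A]\ge E-h^2,\qquad\lambda_{D_{2/h}}[(1+h^2)\curl\A]\le E-2h^2 .
\end{equation}

\emph{Step 3: The lower bound.} On the support of $\cos\vartheta$ the term $\eta h^{-1}\F_b$ can
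be gauged away, since the fluxes are in $2\pi\Z$. By Proposition~\ref{prop:eff}(ii),
\[
q_{\A_1}[u\cos\vartheta]\ge(E-h^2/2)\|u\cos\vartheta\|^2 .
\]
On the support of $\sin\vartheta$ we have $\curl\A_2\ge1$, so
$q_{\A_2}[u\sin\vartheta]\ge\|u\sin\vartheta\|^2$. As $1-E\ge c\eta$, formula \eqref{eq:mix} gives
\[
q_\A[u]-E\|u\|^2\ge\int\Bigl(-\frac{h^2}2+(c\eta-C\eta^2)\sin^2\vartheta-h^2|\nabla\vartheta|^2\Bigr)|u|^2 .
\]
Since $\vartheta\ge0$, we have
$|\nabla\vartheta|^2\le2\|\nabla^2\vartheta\|_\infty\vartheta\le CK^2\vartheta$. The last two terms in
the bracket therefore add up to at least
\[
c\eta\vartheta^2-Ch^2K^2\vartheta\ge-Ch^4K^4/\eta\ge-h^2/2 .
\]
This proves the first inequality in \eqref{eq:two}.

\emph{Step 4: The upper bound.} Put $\F_*=\A_0+\eta\F_b$. In the region $\vartheta=0$ we gauge
away $\eta h^{-1}\F_b$ from $(1+h^2)\A$. Since $h^2\A_0(x)=h\A_0(hx)$, what remains is the
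potential of $H_h$, with $a$ and $v$ replaced by
\[
a'=(1+h^2)a+\F_*,\qquad v'=(1+h^2)v+\eta .
\]
We cut off $a'$ outside $D_2$, and let $\Heff'$ be the corresponding effective operator.

Take $\phi=f\zeta$, for which $1\le\|\phi\|^2\le C$. By \eqref{eq:gst},
\[
\langle\phi,\Heff\phi\rangle=K^{-2}\int\nabla\zeta\cdot T\nabla\zeta\le C .
\]
On $\supp\phi$ we have $|\F_*|\le C$ and $\curl\F_*=1$. Hence
\begin{align*}
\langle\phi,\Heff'\phi\rangle
&=\langle\phi,\Heff\phi\rangle+\int\phi^2\bigl(2Ta\cdot\F_*+\F_*\cdot T\F_*+g+e\eta\bigr)+O(h^2K^C)\\
&\le C-\frac t2\int\jj\cdot\F_*=C-\frac t2\int s(1+\eta b)\le C-c\eta^2\sqrt n .
\end{align*}
In the last step we used $\int s=0$ and \eqref{eq:sb}. The constants do not depend on $C_1$, and
$\eta^2\sqrt n=C_1^2$. So we can fix $C_1$ such that
$\langle\phi,\Heff'\phi\rangle\le-3\|\phi\|^2$. Proposition~\ref{prop:eff}(i) now gives the
second inequality in \eqref{eq:two}.
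\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Fix $R\ge10$ so large that the error in \eqref{eq:ims} is at most $1/8$. Let $n_m=81^mn_0$ with
$n_0$ large, and let $\eta_m,B_m,E_m$ be the corresponding numbers from
Proposition~\ref{prop:block}. Then $\eta_{m+1}=\eta_m/3$. For $m\ge1$ put $c_m=1+8\eta_m$, and
put $c_0=1+\epsilon$. For large $n_0$,
\begin{equation}\label{eq:levels}
c_{m+1}\le1+4\eta_m\le c_m\beta^{(n_m)}\le1+12\eta_m\le c_0\qquad(m\ge1).
\end{equation}
Choose $r_1$ with $2Rr_1<\min(r_0,\frac12)$, and put $r_{m+1}=r_mB_m^{-2}$.

Let $\beta_0=c_0$. Define $\beta_m$ to be $\beta_{m-1}$ outside $D_{2Rr_m}$, and
\[
\beta_m(x)=c_m\beta^{(n_m)}(x/r_m-3e_1)\qquad\text{in }D_{Rr_m}.
\]
In the annulus between the two discs, interpolate between $c_m$ and $c_{m-1}$ with a rescaled
fixed cut-off. This is consistent, since $\beta_m=c_m$ in $D_{r_m}\supset D_{2Rr_{m+1}}$. The
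$\beta_m$ converge uniformly to a field $\beta$ that is smooth away from $0$. By
\eqref{eq:levels} it has the stated range.

For $m\ge2$ the function $\beta_m-\beta_{m-1}$ is bounded by $C\eta_m$. Its gradient is bounded
by $CB_m^{1/2}/r_m\le\eta_mL_m$, where $L_m=\exp(Cn_m\log n_m)$. Thus, for $|x-y|=r$,
\[
|\beta(x)-\beta(y)|\le Cr+C\sum_{m\ge2}\eta_m\min(1,L_mr).
\]
Up to constants, the terms with $L_mr\ge1$ are dominated by the first of them, and the other
terms by the last of them. Moreover $\eta_m\le C\omega_*(1/L_m)$. Near $0$ the function
$\omega_*$ increases and $\omega_*(r)/r$ decreases. So the sum is $O(\omega_*(r))$.

Now put
\[
B'_m=\frac{B_m}{c_mr_m^2},\qquad B''_m=\frac{B_m+1}{c_mr_m^2},\qquad
\Lambda_m=\frac{E_mB_m-3/2}{r_m^2}.
\]
We claim that, for large $m$,
\begin{equation}\label{eq:drop}
\lambda[B'_m\beta]\ge\Lambda_m+\tfrac14r_m^{-2},\qquad
\lambda_{D_{r_0}}[B''_m\beta]\le\Lambda_m-\tfrac12r_m^{-2}.
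\end{equation}
The second inequality follows from Proposition~\ref{prop:block} by scaling, since
$\beta=\beta_m$ in the disc of radius $2r_m$ about $3r_me_1$.

For the first, we measure lengths in units of $r_m$. Then $B'_m\beta_m$ becomes a field that is
a translate of $B_m\beta^{(n_m)}$ in $D_R$. By \eqref{eq:levels} it is at least $B_m$ outside
$D_{R/2}$. By \eqref{eq:ims} its energy is at least $E_mB_m-9/8$. The field
$B_m'(\beta-\beta_m)$ becomes a field bounded by $B_m$ and supported in a disc of radius
$2RB_m^{-2}$. It has a potential bounded by $C/B_m$. By \eqref{eq:pert}, adding it lowers the
bound by $O(B_m^{-1/2})$. This proves \eqref{eq:drop}, and hence
$\lambda(B'_m)>\lambda(B''_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}\textup{(a)}]
We repeat the construction, but center the $m$th modification at $(m,0)$ and interpolate between
$c_m$ and $c_0$. The modifications are locally finite, so $\beta$ is smooth, and
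$1<\beta\le1+\epsilon$. In units of $r_m$, the field $B'_m(\beta-\beta_m)$ has a potential
bounded by $CB_m\sum_{k>m}r_k/r_m\le C/B_m$. So $\lambda(B'_m)>\lambda(B''_m)$ as before. Since
also $\lambda(B)\ge B$, the function $\lambda$ is not monotone on any half-line.
\end{proof}

\section{Application to the Ginzburg--Landau functional}\label{sec:GL}

We use the following facts from \cite{FH}. Minimizers exist and satisfy $|\psi|\le1$. If
$\Div a=0$ in $\Omega$ and $a$ is tangent to $\partial\Omega$, then
$\|a\|_{H^1}\le C\|\curl a\|$. For the constant unit field, the lowest Neumann eigenvalue in
$\Omega$ is $(\Theta_0+o(1))B$ as $B\to+\infty$, where $\Theta_0>1/2$. The absorption argument
below follows the comparison of local and global critical fields in \cite[Chapter~13]{FH}.

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
We may assume that $\overline{D_{2r_0}}\subset\Omega$. Let $\beta$ be the field of
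Theorem~\ref{thm:neg} with $\epsilon=1$. Let $\lambda^N(B)$ be the lowest Neumann eigenvalue in
$\Omega$, and write $P=-i\nabla+B\F$.

Take a partition $\chi_0^2+\chi_1^2+\chi_2^2=1$ with $\chi_0$ supported in $D_{2r_0}$. We require
$\chi_1$ and $\chi_2$ to be supported in simply connected subsets of
$\R^2\setminus\overline{D_{r_0}}$, where $\beta=2$. Since $2\Theta_0>1$, the IMS formula gives,
for large $B$,
\begin{equation}\label{eq:neu}
\|P\psi\|^2\ge q_{B\F}[\chi_0\psi]+(1+c)B\int_\Omega(1-\chi_0^2)|\psi|^2-C\|\psi\|^2 .
\end{equation}

Put $\kappa^2=\Lambda_m$, so that $\kappa^2=(1+o(1))B'_m$ as $m\to\infty$. By \eqref{eq:drop} and
\eqref{eq:neu}, for large $m$,
\[
\lambda^N(B''_m)<\kappa^2\le\lambda^N(B'_m).
\]
If $\lambda^N(\kappa\sigma)<\kappa^2$, a small multiple of a ground state makes the functional
negative. So $\mathcal N(\kappa)$ contains $B''_m/\kappa$ and all small $\sigma$. We show that it
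does not contain $\sigma=B'_m/\kappa$.

Let $B=B'_m$ and let $(\psi,\A)$ be a minimizer. Choose the gauge so that $a=B(\A-\F)$ is
divergence free and tangent to the boundary. Then
\begin{equation}\label{eq:G}
0\ge\|(P+a)\psi\|^2-\kappa^2\|\psi\|^2+\frac{\kappa^2}2\|\psi\|_4^4+\|\curl a\|^2 .
\end{equation}
In particular $\|a\|_{H^1}^2\le C\kappa^2$.

We first show that $\|\psi\|_4\to0$. Extend $a$ to $H^1(\R^2)$, and take an IMS partition on the
scale $\varrho=\kappa^{-1/2}$. On each piece replace $a$ by its mean, which is a gauge
transformation. Poincar\'e's inequality, $|\psi|\le1$ and $\lambda^N(B)\ge\kappa^2$ give
\[
\|(P+a)\psi\|^2\ge(1-\varrho)\kappa^2\|\psi\|^2-C\varrho^{-1}\varrho^2\|a\|_{H^1}^2-C\varrho^{-2}
\ge\kappa^2\|\psi\|^2-C\kappa^{3/2}.
\]
By \eqref{eq:G}, $\|\psi\|_4^4\le C\kappa^{-1/2}$.

Next put $X=\|P\psi\|^2-\kappa^2\|\psi\|^2\ge0$, and let $S$ be a small fixed disc about $0$. By
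\eqref{eq:neu} and \eqref{eq:pauli},
\[
\|P\psi\|^2\ge(B-C)\|\psi\|^2+c_SB\int_{\Omega\setminus S}|\psi|^2 .
\]
For large $m$ it follows that
\[
\|P\psi\|^2\le C_SX+2\kappa^2\int_S|\psi|^2\le C_SX+2\kappa^2|S|^{1/2}\|\psi\|_4^2 .
\]
The cross term in \eqref{eq:G} is at most
$2\|a\|_4\|\psi\|_4\|P\psi\|\le\|\curl a\|^2+C\|\psi\|_4^2\|P\psi\|^2$ in absolute value. Hence
\[
0\ge X\bigl(1-CC_S\|\psi\|_4^2\bigr)+\kappa^2\bigl(\tfrac12-2C|S|^{1/2}\bigr)\|\psi\|_4^4 .
\]
Choose first $S$ small and then $m$ large. Both brackets are then positive, so $\psi=0$.
\end{proof}

\section{The case of rapidly growing fields}\label{sec:fast}

Here we place Aharonov--Bohm fluxes far from the well. Their effect on the energy is tiny, but it
oscillates as fast as we like. The half-flux estimate in the proof is the magnetic Hardy
inequality of Laptev and Weidl \cite{LW}.

\begin{lemma}\label{lem:AB}
Let $\beta$ be smooth and positive and tend to $+\infty$ at infinity. Let $Q$ be a closed unit
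square and $J\subset(0,+\infty)$ an open interval. There are $0\le b\in C_c^\infty(Q)$ and
$B_1<B_2<B_3$ in $J$ such that
\[
\lambda[B_2(\beta+b)]>\max\bigl(\lambda[B_1(\beta+b)],\lambda[B_3(\beta+b)]\bigr).
\]
\end{lemma}

\begin{proof}
Fix $B_*\in J$. Let $\mu=\lambda[B_*\beta]$, and let $\mu'$ be the Dirichlet energy in
$\R^2\setminus Q$. Both are attained, by \eqref{eq:pauli}. By unique continuation a ground state
cannot vanish on $Q$, so $\mu<\mu'$. Fix $\nu\in(\mu,\mu')$.

For even $N$, cut $Q$ into $N^2$ equal cells with centers $x_i$. Let $b$ be a sum of non-negative
bumps, each of integral $\Phi$ and supported within distance $r<1/(4N)$ of $x_i$. We claim that
there are $N$ and $\epsilon>0$ such that, for all $r$ and $\Phi$,
\begin{equation}\label{eq:half}
\lambda[B(\beta+b)]\ge\nu\qquad\text{if }|B-B_*|<\epsilon\text{ and }B\Phi\in\pi+2\pi\Z .
\end{equation}

If not, there are normalized functions $u_N$ of energy less than $\nu$, along a sequence with
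$N\to\infty$ and $B\to B_*$. A circle about $x_i$ of radius between $1/(4N)$ and $1/(2N)$ encloses
the flux $\pi+O(N^{-2})$ modulo $2\pi$. The tangential energy on these circles shows that $|u_N|^2$
has integral $O(N^{-2})$ over the union of the corresponding annuli. By the diamagnetic inequality
$|u_N|$ is bounded in $H^1$. Poincar\'e's inequality in the cells gives $u_N\to0$ in $L^2(Q)$, and
hence also in $L^2(\partial Q)$.

The total flux $N^2B\Phi$ is in $2\pi\Z$, so the potential of $Bb$ can be gauged away outside $Q$.
The bound $B\int\beta|u_N|^2\le\nu$ prevents loss of mass at infinity. A subsequence thus converges
outside $Q$ to a normalized function with zero trace and energy at most $\nu$. This contradicts
$\nu<\mu'$ and proves \eqref{eq:half}.

Fix this $N$. Points have zero capacity, so there is a normalized
$u\in C_c^\infty(\R^2\setminus\{x_i\})$ with $q_{B_*\F}[u]<\nu$. After decreasing $\epsilon$, this also
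holds for $|B-B_*|<\epsilon$. Choose $r$ so small that the closed discs of radius $r$ about the $x_i$
miss $\supp u$. A gauge transformation gives $\lambda[B(\beta+b)]<\nu$ whenever $|B-B_*|<\epsilon$ and
$B\Phi\in2\pi\Z$. It remains to take $\Phi$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}\textup{(b)}]
Let $J_1,J_2,\dots$ be the open intervals in $(0,+\infty)$ with rational endpoints, and put $R_0=R$.
Given $\beta_{m-1}$ and $R_{m-1}$, apply Lemma~\ref{lem:AB} with $J=J_m$ and a square outside
$D_{R_{m-1}}$. Put $\beta_m=\beta_{m-1}+b$.

By \eqref{eq:ims} there is $R_m>R_{m-1}+1$ such that the strict inequality of the lemma persists for
every field that is at least $\beta_0$ and equals $\beta_m$ in $D_{R_m}$. The limit
$\beta=\lim\beta_m$ is smooth and is such a field for every $m$. So $\lambda$ is monotone on no $J_m$.
\end{proof}

\appendix

\section{A periodic model operator}\label{sec:per}

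\subsection{The lowest band}
Let $\gamma=\sqrt{2\pi}$, $\A_0=(0,x_1)$ and $\Zp=\gamma^{-1}(-\sin\gamma x_2,\sin\gamma x_1)$. Then
$\Div\Zp=0$ and $\curl\Zp=\cos\gamma x_1+\cos\gamma x_2$. For small $\eta>0$ put
\[
P=-i\nabla+\A_0+\eta\Zp,\qquad H=P^2 .
\]
The flux through a period cell is $2\pi$. So $H$ is a direct integral of the operators $(P+k)^2$,
$k\in\R^2/\gamma\Z^2$, acting on functions with
\[
u(x+\gamma e_2)=u(x),\qquad u(x+\gamma e_1)=e^{-i\gamma x_2}u(x).
\]
We normalize the measure of the cell to one. Let $E(k,\eta)$ be the lowest eigenvalue of the fiber.

For $\eta=0$ the fiber is a harmonic oscillator, with simple eigenvalues $1,3,\dots$. Its ground
state is a multiple of
\[
\sum_{j\in\Z}e^{ij\gamma x_2}G(x_1+j\gamma),\qquad G(y)=e^{-ik_1y-(y+k_2)^2/2}.
\]
Hence $E(k,\eta)$ is real analytic for small $|\eta|$, and the gap above it is at least $1$. By
\eqref{eq:pauli} on the cell, $\partial_\eta E(k,0)$ is the expectation of $\curl\Zp$ in this ground
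state. Two Gaussian integrals give
\[
E(k,\eta)=1+\eta e^{-\pi/2}(\cos\gamma k_1+\cos\gamma k_2)+O(\eta^2),
\]
and the expansion can be differentiated.

So $E(\cdot,\eta)$ has a unique minimum point $k_0$. Put
\[
E=E(k_0,\eta),\qquad T=\tfrac12\nabla_k^2E(k_0,\eta),\qquad e=\partial_\eta E(k_0,\eta).
\]
Then
\[
c\eta\le1-E\le C\eta,\qquad c\eta\le T\le C\eta,\qquad c\le-e\le C ,
\]
and $E(k_0+k,\eta)\ge E+c\eta|k|^2$ for $k\in\mathcal B:=[-\gamma/2,\gamma/2]^2$.

We absorb the factor $e^{ik_0\cdot x}$ in the fiber space. Let $\psi_0$ be the normalized ground state,
so that $H\psi_0=E\psi_0$. Since $k_0$ is a critical point, $P_j\psi_0\perp\psi_0$. Put
$\psi_j=-2(H-E)^{-1}P_j\psi_0$, with the inverse taken on $\psi_0^\perp$. The matrix
\[
\tau_{ij}=\delta_{ij}+2\langle\psi_0,P_i\psi_j\rangle
\]
is Hermitian and bounded uniformly in $\eta$. By perturbation theory its real part is $T$, and
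$e=2\langle\psi_0,\Zp\cdot P\psi_0\rangle$. We put $g=\im\tau_{12}$.

\subsection{Slowly varying perturbations}
For a smooth real vector field $a$ and a smooth real function $v$, let $\Pi=-i\nabla+a$ and
\begin{gather*}
H_h=\bigl(P+ha(hx)+h^2v(hx)\Zp(x)\bigr)^2,\\
\Heff=\sum_{i,j}\tau_{ij}\Pi_i\Pi_j+ev=\Pi\cdot T\Pi+g\curl a+ev .
\end{gather*}
Reductions of this kind are classical \cite{BLP}; see \cite{CHP} for slowly varying magnetic fields.
We give a proof because we need polynomial control of the constants.

\begin{prop}\label{prop:eff}
There is an absolute constant $C_0$ with the following property. Let $\eta>0$ be small. Let
$\Lambda\ge1/\eta$ bound $a$, $v$ and their derivatives of order at most five, and let
$0<h\le\Lambda^{-C_0}$.

\textup{(i)} If $0\ne\phi\in C_c^\infty$ and $\|\phi\|_{H^4}\le\Lambda\|\phi\|$, there is a smooth $u\ne0$
supported in $h^{-1}\supp\phi$ with
\[
\frac{\langle u,H_hu\rangle}{\|u\|^2}\le E+h^2\Bigl(\frac{\langle\phi,\Heff\phi\rangle}{\|\phi\|^2}+1\Bigr).
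\]

\textup{(ii)} If $\Heff\ge0$, then $H_h\ge E-h^2/2$.
\end{prop}

\begin{proof}
On functions of the form $\Phi(hx,x)$, the operator $H_h$ acts as
\[
H+2hP\cdot\Pi+h^2(\Pi^2+2v\Zp\cdot P)+\dotsb,
\]
where $\Pi$ and $v$ act in the first variable and the omitted terms are of order $h^3$ and $h^4$.
Given $\phi$, put $\Phi_0=\phi\psi_0$ and $\Phi_1=\sum_j(\Pi_j\phi)\psi_j$. Then
$(H-E)\Phi_1+2P\cdot\Pi\Phi_0=0$. Let $\Phi_2$ solve
\[
(H-E)\Phi_2+2P\cdot\Pi\Phi_1+(\Pi^2+2v\Zp\cdot P)\Phi_0=(\Heff\phi)\psi_0 .
\]
The definition of $\Heff$ is exactly the solvability condition. We can take $\Phi_2$ to be a
combination of the $\Pi_i\Pi_j\phi$ and $v\phi$, with coefficients in the fiber space. By the spectral
gap and elliptic regularity, these coefficients and their covariant derivatives are bounded uniformly
in $\eta$.

Define $J_0\phi=h\Phi_0(hx,x)$ and $J\phi=h(\Phi_0+h\Phi_1+h^2\Phi_2)(hx,x)$. Then
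\begin{equation}\label{eq:quasi}
\|J\phi-J_0\phi\|+h^{-2}\bigl\|(H_h-E)J\phi-h^2J_0\Heff\phi\bigr\|\le h\Lambda^C\|\phi\|_{H^4}.
\end{equation}
The function $|\psi_0|^2-1$ is the divergence of a bounded periodic field, so
\[
\langle J_0\phi,J_0\phi'\rangle=\langle\phi,\phi'\rangle+O(h\|\phi\|_{H^1}\|\phi'\|_{H^1}).
\]
This gives (i) with $u=J\phi$.

For (ii) we need a rough bound first. Let $\alpha$ be a vector field with $|\alpha|\le\varkappa$ and
$|\nabla\alpha|\le\varkappa^2$. Apply \eqref{eq:mix} with the four potentials
$\A_0+\eta\Zp\pm4\varkappa e_j$, which are gauge equivalent to that of $H$, and with
$\chi_{\pm,j}^2=\frac14\pm\alpha_j/(8\varkappa)$. We obtain
\begin{equation}\label{eq:rough}
(P+\alpha)^2\ge E-C\varkappa^2 .
\end{equation}
This applies to $\alpha=ha+h^2v\Zp$ and to $2\alpha$, with $\varkappa=Ch\Lambda$.

Suppose now that the bottom of the spectrum of $H_h$ is $\lambda=E+h^2\mu$ with $\mu<-1/2$. By
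\eqref{eq:rough}, $|\mu|\le C\Lambda^2$. Choose a normalized $u$ with $\|(H_h-\lambda)u\|\le h^4$. The
identity $H+(P+2\alpha)^2=2H_h+2|\alpha|^2$ and \eqref{eq:rough} give
\[
\langle u,(H-E)u\rangle\le Ch^2\Lambda^2 .
\]

Write $u=\int_{\mathcal B}e^{ik\cdot x}u_k\,dk$ in the Bloch decomposition. For small $k_*$ consider the
orthogonal projection
\[
u^\flat=\int_{|k|\le k_*}e^{ik\cdot x}\langle\psi_0,u_k\rangle\psi_0\,dk .
\]
For $|k|>k_*$ the fiber of $H-E$ is at least $c\eta k_*^2$. For $|k|\le k_*$ it has a gap of size at least
$1$, and its ground state projection is within $Ck_*$ of the projection on $\psi_0$. Hence
\[
\|u-u^\flat\|^2\le\frac{Ch^2\Lambda^2}{\eta k_*^2}+Ck_*^2\le\frac12
\qquad\text{for }k_*=Ch\Lambda^2 .
\]
Moreover $u^\flat=J_0\phi_0$, where $\|\phi_0\|\le1$ and $\phi_0$ has its Fourier support in
$|\xi|\le C\Lambda^2$. Thus $\langle u,J_0\phi_0\rangle=\|u^\flat\|^2\ge1/2$.

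Put $\phi=(\Heff-\mu)^{-1}\phi_0$. Since $\Heff\ge0$, we have $\|\phi\|\le2$. Since $T\ge c/\Lambda$,
elliptic regularity gives $\|\phi\|_{H^4}\le\Lambda^C$. By \eqref{eq:quasi},
\[
\bigl\|(H_h-\lambda)J\phi-h^2J_0\phi_0\bigr\|\le h^3\Lambda^C .
\]
Pairing with $u$ gives $h^2/2\le h^3\Lambda^C$. This is false if $C_0$ is large enough.
\end{proof}

\end{document}
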